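\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Mixed quivers, saturation, and odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mixed quiver is a graph whose edges carry linear maps and bilinear forms. We consider the highest weights occurring in the coordinate rings of its representation spaces. We prove that an acyclic mixed quiver has the saturation property if and only if any two disjoint odd cycles in it are joined by an edge. For the remaining acyclic mixed quivers we give a sharp bound, independent of the dimension vector, on the failure of saturation. The criterion was known in dimension one (Ohsugi--Hibi, Simis--Vasconcelos--Villarreal). In arbitrary dimension, saturation was known for ordinary quivers (Derksen--Weyman) and for the triangle (Min), and in general up to a factor $2$ (Sam). As a consequence, we obtain saturation for stable tensor products of any number of symplectic or odd orthogonal representations.
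\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finite graph with vertex set $I$. Loops and multiple edges are allowed. Every edge consists of two half-edges $h,\bar h$, and $v(h)$ denotes the vertex at which $h$ is attached. We call $\Gamma$ a \emph{mixed quiver} once each half-edge is given a sign $\ep(h)=\pm1$. This paper determines the mixed quivers for which the analogue of the Knutson--Tao saturation theorem holds.

For $\alpha\in\N^I$, put $V_v=\C^{\alpha_v}$ and $\GL(\alpha)=\prod_v\GL(V_v)$. Let $V_h=V_{v(h)}$ if $\ep(h)=1$, and $V_h=V_{v(h)}^*$ otherwise. The coordinate ring of the representation space is the $\GL(\alpha)$-module
\[
R(\Gamma,\alpha):=\mathrm{Sym}\Big(\bigoplus_{\{h,\bar h\}}V_h\otimes V_{\bar h}\Big).
\]
An edge is \emph{twisted} if $\ep(h)=\ep(\bar h)$. Twisted edges carry bilinear forms, and the other edges carry linear maps. These are the mixed representations of Zubkov \cite{Z}. They are also the representations of those symmetric quivers \cite{DW2} whose involution fixes no vertex and no arrow.

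We assume throughout that $\Gamma$ is \emph{acyclic}, meaning that its unfolding $Q$ (Section \ref{s:unfold}) has no oriented cycle. This is automatic if all signs are $+1$.

\subsection{Main results}

Let $\lambda=(\lambda^v)_{v\in I}$ be a dominant weight of $\GL(\alpha)$, and let $|\lambda|$ be the sum of all its entries. Denote by $m(\lambda)$ the multiplicity of the irreducible module $V_\lambda$ in $R(\Gamma,\alpha)$. The element $-1\in\GL(\alpha)$ acts trivially, so $m(\lambda)\ne0$ forces $|\lambda|$ to be even.

A cycle of $\Gamma$ is \emph{odd} if it has an odd number of twisted edges. Two sets of vertices are \emph{separated} if they are disjoint and no edge joins them. Both of our results involve the number
\[
\nu(\Gamma):=\text{the largest number of pairwise separated odd cycles in }\Gamma .
\]

\subsubsection{Saturation property}

We say that $\Gamma$ has the saturation property if
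\begin{itemize}
\item for every $\alpha\in\N^I$ and every dominant $\lambda$ with $|\lambda|$ even, $m(N\lambda)\ne0$ for some $N\geq1$ implies $m(\lambda)\ne0$.
\end{itemize}

Derksen--Weyman \cite{DW1} proved saturation for ordinary quivers, generalizing the theorem of Knutson--Tao \cite{KT}. For symmetric quivers, Sam \cite{Sam} proved it up to a factor $2$. This leaves the problem of deciding when the factor is needed.

Already the triangle with all signs $+1$ is a difficult case. Its multiplicities are the Newell--Littlewood numbers, whose saturation was conjectured by Gao--Orelowitz--Yong \cite{GOY} and proved by Min \cite{Min}. These numbers are stable tensor product multiplicities, so this case is also covered by the recent saturation theorem for $\mathrm{Spin}(2n)$ \cite{OAI}. At the other extreme, if all signs are $+1$ and all $\alpha_v=1$, the question is the normality of an edge ring. For connected graphs it was settled by Ohsugi--Hibi \cite{OH} and Simis--Vasconcelos--Villarreal \cite{SVV}, who found the condition $\nu(\Gamma)\le1$.

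Our first theorem says that no further obstruction appears in higher dimension.

\begin{theorem}\label{t:sat}
An acyclic mixed quiver $\Gamma$ has the saturation property if and only if $\nu(\Gamma)\le1$.
\end{theorem}

Theorem \ref{t:sat} is proved in Section \ref{s:pf2}.

For an ordinary graph $\Gamma$ and partitions $\lambda^v$, consider the sum of products of Littlewood--Richardson coefficients
\[
c_\Gamma(\lambda):=\sum_{\delta}\ \prod_{v\in I}\Big\langle s_{\lambda^v},\prod_{v(h)=v}s_{\delta^h}\Big\rangle ,
\]
where $\delta$ assigns a partition $\delta^h=\delta^{\bar h}$ to each edge. Chindris \cite{Ch} and Collins \cite{Co} studied such sums for paths and for cycles of even length.

\begin{corollary}\label{c:graph}
The following are equivalent for a finite graph $\Gamma$.
\begin{enumerate}
\item If $|\lambda|$ is even and $c_\Gamma(N\lambda)\neq0$ for some $N\ge1$, then $c_\Gamma(\lambda)\ne0$.
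\item Any two vertex-disjoint cycles of odd length are joined by an edge.
\end{enumerate}
In particular, {\rm (1)} holds for all cycles and all complete graphs.
\end{corollary}

\begin{proof}
Give all half-edges the sign $+1$, and take $\alpha_v$ at least the number of parts of $\lambda^v$. The Cauchy formula gives $c_\Gamma(N\lambda)=m(N\lambda)$ for all $N$. So (2) implies (1) by Theorem \ref{t:sat}. For these signs the counterexample of Lemma \ref{l:ex} consists of partitions, which gives the converse.
\end{proof}

\subsubsection{The failure of saturation}

Our second theorem applies to every acyclic mixed quiver. To \emph{add a box} to $\lambda$ means to increase one entry by $1$.

\begin{theorem}\label{t:box}
If $m(N\lambda)\ne0$ for some $N\geq1$, then $m(\lambda')\ne0$ for a dominant weight $\lambda'$ obtained by adding at most $\nu(\Gamma)$ boxes to $\lambda$. For every $\Gamma$, this bound is attained by some $\alpha$ and $\lambda$.
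\end{theorem}

Theorem \ref{t:box} is proved in Section \ref{s:pf1}. Symmetric quivers with fixed vertices or fixed arrows are not treated in this paper.

\subsection{Main methods}

The starting point is an idea of Hong--Shen \cite{HS}. They identify the tropical points for a folded group with the $\sigma$-fixed tropical points for the original group. By adding a point to its image under $\sigma$, they transfer saturation to the folded group, at the cost of a factor $2$ for most involutions.

We follow this plan for the involution $\sigma$ of the unfolding $Q$. The terms of the Cauchy formula for $\Gamma$ are indexed by the $\sigma$-fixed indices for $Q$, and summation produces fixed indices (Lemma \ref{l:sum}). Applied to a whole representation, this gives the factor $2$. We apply it to the Jordan--H\"older factors of a general representation. It then shows that the pieces responsible for the factor $2$ are $\sigma$-invariant imaginary roots of $Q$, whose intersections can be controlled.

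The second method is the rounding of half-integral solutions along odd cycles. The appearance of odd cycles at extreme points is classical in matching theory \cite{Bal, FHM}. In Min's proof \cite{Min}, half-integral loops of a M\"obius honeycomb are removed in pairs at their crossings, and our argument has the same outline. We work with stable filtered vector spaces instead of honeycombs. An extension takes the place of a crossing, and the root system of $Q$ takes the place of the topology of the M\"obius strip.

\subsection{Strategies}

A standard construction reduces the problem to one-dimensional modules $\det^\theta=\prod_v\det(V_v)^{\theta_v}$. Fix $\theta$, and call a dimension vector \emph{feasible} if some positive power of $\det^\theta$ occurs in its coordinate ring. Every feasible vector is a sum of minimal ones. A minimal vector $\beta$ is called even or odd according to the parity of $\theta\cdot\beta$.

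Proposition \ref{p:normal} shows that $\det^\theta$ occurs for every even minimal vector. For an odd one, it gives a solution that is integral except along a single odd cycle.

There are two main technical results. They use the symmetric form
\begin{equation}\label{e:form}
(x,y):=\sum_h x_{v(h)}\,y_{v(\bar h)}-2\sum_{v}x_vy_v \qquad (x,y\in\Z^I),
\end{equation}
where $h$ runs over all half-edges. Proposition \ref{p:merge} shows that $\det^\theta$ occurs for the sum of two odd minimal vectors if they are equal or have positive pairing. Proposition \ref{p:roots} shows that a family of odd minimal vectors containing no such pair has at most $\nu(\Gamma)$ members. Each of these remaining vectors costs one box.

\subsection{Other applications}

\begin{proposition}
Let $\lambda^1,\dots,\lambda^r$ be partitions with at most $n$ nonzero parts altogether, and with $\sum_i|\lambda^i|$ even. Let $W_{\lambda^i}$ be the corresponding irreducible modules of $G=\mathrm{Sp}(2n)$ or $\mathrm{SO}(2n+1)$. If $(W_{N\lambda^1}\otimes\cdots\otimes W_{N\lambda^r})^G\ne0$ for some $N\ge1$, then $(W_{\lambda^1}\otimes\cdots\otimes W_{\lambda^r})^G\ne0$.
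\end{proposition}

\begin{proof}
Let $f\mapsto[f]$ be the linear map sending $s_\mu$ to the character of $W_\mu$. In the given range, the Newell--Littlewood rule \cite{KoT} reads $[f][g]=\sum_\delta[(s_\delta^\perp f)(s_\delta^\perp g)]$. Iterating it shows that the dimension of the invariant space is $c_\Gamma(\lambda)$ for the complete graph on $r$ vertices. The range is stable under dilation, so Corollary \ref{c:graph} applies.
\end{proof}

For $r=3$ this is Min's theorem.

\begin{proposition}
Let $\lambda^1,\dots,\lambda^r$ be partitions with $\sum_i|\lambda^i|$ even. Suppose that there is a periodic exact sequence $M_1\to\cdots\to M_r\to M_1$ of finite abelian $p$-groups of types $N\lambda^1,\dots,N\lambda^r$, for some $N\ge1$. Then there is one of types $\lambda^1,\dots,\lambda^r$.
\end{proposition}

\begin{proof}
Cut the sequence into short exact sequences. By Klein's theorem \cite{Kle}, a sequence of types $\lambda^i$ exists exactly when $c_\Gamma(\lambda)\neq0$ for the cycle of length $r$. Apply Corollary \ref{c:graph}.
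\end{proof}

\section{Basics of mixed quivers}

For $\theta\in\Z^I$, denote by $\SI(\Gamma,\alpha)_\theta$ the subspace of $R(\Gamma,\alpha)$ on which $\GL(\alpha)$ acts by $\det^\theta$. Given a partition $\delta^h$ for every half-edge, let $m_v(\delta;\theta)$ be the multiplicity of $\det(V_v)^{\theta_v}$ in $\bigotimes_{v(h)=v}S_{\delta^h}(V_h)$. Put $(\sigma\delta)^h=\delta^{\bar h}$. The Cauchy formula gives
\begin{equation}\label{e:cauchy}
\dim\SI(\Gamma,\alpha)_\theta=\sum_{\delta=\sigma\delta}\ \prod_v m_v(\delta;\theta).
\end{equation}

\subsection{The unfolding}\label{s:unfold}

Let $Q$ be the quiver with vertex set $I\times\{\pm1\}$ and, for each half-edge $h$, an arrow
\[
a_h:\ (v(h),\ep(h))\longrightarrow (v(\bar h),-\ep(\bar h)).
\]
It has an orientation-reversing involution $\sigma(v,s)=(v,-s)$, $\sigma(a_h)=a_{\bar h}$. Its underlying graph is the double cover of $\Gamma$ in which the twisted edges change sheets. Hence, if a nonempty set $J\subset I$ has connected preimage in $Q$, then $J$ is connected and contains an odd cycle.

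We regard $Q$ as a mixed quiver with sign $+1$ at tails and $-1$ at heads. Put
\[
\wt\alpha_{(v,s)}=\alpha_v,\qquad \wt\theta_{(v,s)}=s\,\theta_v .
\]
The Tits form of $Q$ takes the value $-(\alpha,\alpha)$ at $\wt\alpha$. This number is even by \eqref{e:form}.

\subsection{Summation}

The next lemma adapts the summation map of \cite{HS}.

\begin{lemma}\label{l:sum}
\begin{enumerate}
\item If $\SI(\Gamma,\alpha)_\theta\ne0$, then $\SI(Q,\wt\alpha)_{\wt\theta}\ne0$.
\item If $\SI(Q,\wt\alpha)_{\wt\theta}\ne0$, then $\SI(\Gamma,\alpha)_{2\theta}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach a partition $\delta^h$ to each arrow $a_h$. Let $\gamma^h=\delta^h$ if $\ep(h)=1$, and $\gamma^h=\delta^{\bar h}$ otherwise. Let $\gamma'$ be obtained from $\sigma\delta$ in the same way. In the Cauchy formula for $Q$, the vertex $(v,1)$ contributes $m_v(\gamma;\theta)$. After dualizing, the vertex $(v,-1)$ contributes $m_v(\gamma';\theta)$. Thus
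\[
\dim\SI(Q,\wt\alpha)_{\wt\theta}=\sum_\delta\prod_v m_v(\gamma;\theta)\,m_v(\gamma';\theta).
\]
If $\delta=\sigma\delta$, then $\gamma=\gamma'=\delta$, and (1) follows from \eqref{e:cauchy}.

For (2), take a nonzero term. Tensor invariants are invariant sections of line bundles on a product of flag varieties, and the product of two nonzero sections is nonzero. So $m_v(\gamma+\gamma';2\theta)\ne0$ for all $v$. Since $\gamma+\gamma'=\delta+\sigma\delta$ is $\sigma$-fixed, \eqref{e:cauchy} applies.
\end{proof}

Together with \cite{DW1}, this recovers Sam's factor $2$ for mixed quivers.

\begin{definition}
Fix $\theta$. A vector $\alpha\in\N^I$ is \emph{feasible} if $\SI(\Gamma,\alpha)_{N\theta}\ne0$ for some $N\ge1$. It is \emph{minimal} if it is nonzero, feasible, and not the sum of two nonzero feasible vectors. It is \emph{even} or \emph{odd} according to the parity of $\theta\cdot\alpha=\sum_v\theta_v\alpha_v$.
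\end{definition}

By Lemma \ref{l:sum} and King's criterion \cite{Ki},
\begin{equation}\label{e:king}
\alpha\text{ is feasible}\iff Q\text{ has a $\wt\theta$-semistable representation of dimension }\wt\alpha .
\end{equation}

\subsection{Highest weights as semi-invariants}\label{s:arms}

We recall the construction of \cite{DW1}. Let $\lambda$ be a dominant weight of $\GL(\alpha)$. At each vertex $v$ with $n=\alpha_v\ge1$, attach a path $u_1,\dots,u_{n-1},u_n=v$. The edge $u_iu_{i+1}$ has sign $+1$ at $u_i$ and $-1$ at $u_{i+1}$. Put
\[
\alpha^+_{u_i}=i,\qquad \theta_{u_i}=\lambda^v_i-\lambda^v_{i+1}\quad(i<n),\qquad \theta_v=\lambda^v_n .
\]
If $\alpha_v=0$, put $\alpha^+_v=\theta_v=0$. The resulting mixed quiver $\Gamma^+$ is acyclic, it has no new twisted edges, and $\nu(\Gamma^+)=\nu(\Gamma)$. The weight $\theta$ is linear in $\lambda$.

Apply the Cauchy formula successively at $u_1,\dots,u_{n-1}$. The functions on the path with the prescribed weights at these vertices form the $\GL(V_v)$-module $V_{\lambda^v}^*\otimes\det^{\theta_v}$. Therefore, for every finite-dimensional $\GL(\alpha)$-module $X$,
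\begin{equation}\label{e:arms}
\Hom_{\GL(\alpha^+)}\big({\det}^\theta\otimes X,\,R(\Gamma^+,\alpha^+)\big)\cong
\Hom_{\GL(\alpha)}\big(V_\lambda\otimes X,\,R(\Gamma,\alpha)\big).
\end{equation}

In Sections \ref{s:filt}--\ref{s:roots} we fix an acyclic mixed quiver $\Gamma$ and a weight $\theta\in\Z^I$.

\section{Filtered spaces and half-integral solutions}\label{s:filt}

\subsection{Filtered spaces}

An \emph{object at $v$} is a finite-dimensional complex vector space $U$ with a decreasing real filtration $U_h^{\ge t}$ for each half-edge $h$ at $v$. For each $h$ we choose a basis of $U$ adapted to this filtration. Its members are the \emph{ends on $h$}. Each end $p$ has a \emph{weight} $w(p)\in\R$, and $U_h^{\geq t}$ is spanned by the ends on $h$ of weight at least $t$. To change the weights means to keep the bases and redefine the filtrations accordingly. An object is \emph{integral} if all its weights are integers.

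For a subspace $S\subset U$, let $\deg_hS$ be the sum of the weights of the induced filtration on $S$. Equivalently, it is the minimum of $\sum_{p\in J}w(p)$ over the sets $J$ of ends on $h$ that index a nonzero Pl\"ucker coordinate of $S$. Put
\[
\deg S=\sum_{v(h)=v}\deg_hS-\theta_v\dim S .
\]
The object is \emph{semistable} if $\deg U=0$ and $\deg S\le0$ for all $S$. It is \emph{stable} if moreover $U\neq0$ and $\deg S<0$ for $0\ne S\ne U$. We use three standard facts.

\begin{enumerate}
\item[(F1)] The number $\deg S$ is nondecreasing in the weights. Raising weights by a total of $t$ increases it by at most $t$. A stable object stays stable under small changes of weights with sum zero.
\item[(F2)] Give $B\subset U$ and $A=U/B$ the induced filtrations, and let $S_A$ be the image of $S$ in $A$. Then $\deg_hS\le\deg_hS_A+\deg_h(S\cap B)$. Equality holds exactly when $S\cap U_h^{\ge t}$ maps onto $S_A\cap A_h^{\ge t}$ for all $t$.
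\item[(F3)] Direct sums of semistable objects are semistable. Every semistable object has the same weights as a direct sum of stable ones, namely its Jordan--H\"older factors.
\end{enumerate}

The following theorem is our main external input. It combines the results of Klyachko \cite{Kly} with the saturation theorem \cite{KT}; see \cite{Bel} for an arbitrary number of factors.

\begin{theorem}\label{t:KT}
Fix $n,k\geq 0$ and $\theta_v\in\Z$. Consider the $k$-tuples $(w^1,\dots,w^k)$ of weakly decreasing vectors in $\R^n$ which are the weights of a semistable $n$-dimensional space with $k$ filtrations. They form a rational convex polyhedron. An integral tuple lies in it if and only if $\det^{\theta_v}$ occurs in the $\GL_n$-module $V_{w^1}\otimes\cdots\otimes V_{w^k}$.
\end{theorem}

An integral object $A$ is a \emph{source} if $\deg A=1$ and all proper subspaces have degree at most $0$. An integral object $B$ is a \emph{sink} if $\deg B=-1$ and all nonzero subspaces have degree at most $-1$.

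\begin{lemma}\label{l:step}
\begin{enumerate}
\item Change the weights of a stable object to integers, with the increases totalling at most $1$. The result is semistable if its degree is $0$, and a source if its degree is $1$.
\item Lower weights of a stable object by a total of $1$, so that all become integers. The result is a sink.
\item Lowering one weight of a source by $1$, or raising one weight of a sink by $1$, gives a semistable object.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero proper subspace of a stable object has negative degree. By (F1), its new degree is an integer less than $1$ in case (1), and an integer less than $0$ in case (2). Part (3) is immediate from (F1).
\end{proof}

For objects $A,B$ at the same vertex, put
\[
\chi(A,B)=\dim A\cdot\dim B-\#\{(p,p'):w(p)>w(p')\},
\]
where $p$ is an end of $A$ and $p'$ is an end of $B$ on the same half-edge.

\begin{lemma}\label{l:glue}
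Let $A$ be a source and $B$ a sink with $\chi(A,B)<0$. Then there is a semistable object with the same weights as $A\oplus B$.
\end{lemma}

\begin{proof}
Let $H_h\subset\Hom(A,B)$ be the space of maps preserving the $h$-filtrations. The number $\chi(A,B)$ is the dimension of the domain minus the dimension of the target of the map
\[
\Hom(A,B)\longrightarrow\bigoplus_h\Hom(A,B)/H_h .
\]
So we can choose $\psi_h\in\Hom(A,B)$ such that the class of $(\psi_h)_h$ is not in the image. On $U=A\oplus B$ put $U_h^{\ge t}=(1+\psi_h)(A_h^{\ge t}\oplus B_h^{\ge t})$. This induces the given filtrations on $B$ and on $U/B=A$, and $\deg U=0$.

By (F2), $\deg S\le0$ unless $S_A=A$ and $S\cap B=0$. In that case $S$ is the graph of a map $\zeta:A\to B$, and $\deg S\le1$. Equality would mean $\zeta-\psi_h\in H_h$ for every $h$, contrary to our choice. Since $\deg S$ is an integer, it is at most $0$.
\end{proof}

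\subsection{Solutions}

The \emph{level} of an end $p$ on $h$ is $\ep(h)w(p)$. A \emph{solution} for $\alpha$ consists of a semistable object of dimension $\alpha_v$ at each vertex $v$, such that
\begin{itemize}
\item all levels are nonnegative, and
\item for every edge, the multisets of positive levels on $h$ and on $\bar h$ coincide.
\end{itemize}
Direct sums of solutions are solutions. Let $\delta^h$ be the decreasing list of positive levels on $h$, padded with zeros, and let $P(\alpha)$ be the set of all $\delta$ that arise from solutions.

\begin{lemma}\label{l:poly}
The set $P(\alpha)$ is a rational polytope, which is nonempty exactly when $\alpha$ is feasible. Moreover, $\SI(\Gamma,\alpha)_\theta\ne0$ exactly when $\alpha$ has an integral solution.
\end{lemma}

\begin{proof}
Everything except boundedness follows from \eqref{e:cauchy} and Theorem \ref{t:KT}, after clearing denominators.

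Since $Q$ has no oriented cycle, there is a function $y$ on its vertices that decreases strictly along arrows. Put $y_v=y(v,1)-y(v,-1)$. Adding the inequalities for $a_h$ and $a_{\bar h}$ gives $\ep(h)y_{v(h)}+\ep(\bar h)y_{v(\bar h)}>0$. Now multiply the degree equation $\sum_{v(h)=v}\ep(h)|\delta^h|=\theta_v\alpha_v$ by $y_v$ and sum over $v$. We find that a positive linear combination of the $|\delta^h|$ is constant on $P(\alpha)$.
\end{proof}

\subsection{A normal form}

Suppose that the objects of a solution are direct sums of stable objects, called \emph{blocks}. We choose the ends inside the blocks. For each edge, choose a level-preserving bijection between the ends of positive level on $h$ and those on $\bar h$. The resulting pairs are called \emph{links}. They are the edges of a graph $\mathcal G$ whose vertices are the blocks.

A link is twisted if it lies over a twisted edge. Its two ends then have equal weights; otherwise they have opposite weights. A cycle of $\mathcal G$ is odd if it has an odd number of twisted links.

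\begin{proposition}\label{p:normal}
Let $\beta$ be minimal.
\begin{enumerate}
\item If $\beta$ is even, it has an integral solution.
\item If $\beta$ is odd, it has a solution whose graph $\mathcal G$ is connected and has exactly one cycle. This cycle is odd, its links have levels in $\frac12+\Z$, and all other levels are integers.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{l:poly} there is a solution maximizing the sum of the squares of the levels. By (F3) we may assume that it is a sum of blocks. Each component of $\mathcal G$ is itself a solution, so $\mathcal G$ is connected by minimality.

Consider the linear map that sends a change in the levels of the links to the change in the degrees of the blocks. Suppose that it has a nonzero kernel vector. By (F1), small changes along this vector in both directions are solutions. One of them increases the sum of squares, a contradiction. So the map is injective. There are therefore no more links than blocks, and $\mathcal G$ has at most one cycle.

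Suppose that we change the weights along a cycle, keeping each link matched and the degree of each block fixed. Passing through a link and then a block multiplies the change by $-1$ if the link is twisted, and by $1$ otherwise. So a cycle that is not odd would give a kernel vector. Hence the cycle, if present, is odd.

The weights of each block have integral sum. Removing leaves of $\mathcal G$ one at a time, we see that all links off the cycle have integral level. The two cycle ends of a block then have opposite weights modulo $\Z$. Going once around the odd cycle gives $w\equiv-w \pmod\Z$ for each of these weights. So the levels on the cycle are either all in $\Z$ or all in $\frac12+\Z$.

Finally, $\theta\cdot\beta$ is the sum of all weights. A twisted link contributes plus or minus twice its level to this sum, and the other links contribute zero. Thus $\theta\cdot\beta$ is odd exactly when there is a cycle with levels in $\frac12+\Z$.
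\end{proof}

We call a solution as in (2) \emph{normal}. In a normal solution, each link off the cycle has a \emph{near end}, on the side of the cycle, and a \emph{far end}. Each block off the cycle contains exactly one far end, called its \emph{root end}.

\subsection{Rounding}

\begin{lemma}\label{l:round}
Let $B$ be a block of a normal solution. The levels of the links can be changed to nonnegative integers so that $B$ becomes a source and all other blocks are semistable. Moreover:
\begin{enumerate}
\item only links on the cycle, or on the path from the cycle to $B$, are changed;
\item if $B$ is on the cycle, the weights of its two cycle ends increase by $\frac12$;
\item if $B$ is off the cycle, the weight of its root end increases by $1$.
\end{enumerate}
The same holds with ``sink'' and ``decrease'' in place of ``source'' and ``increase''.
\end{lemma}

\begin{proof}
Let $B$ be on the cycle. Change the weight of one of its cycle ends by $\pm\frac12$. Continue around the cycle, keeping each link matched and the degree of every other block fixed. Since the cycle is odd, the second cycle end of $B$ changes by the same amount as the first. All weights are now integers. By Lemma \ref{l:step}(1) and (2), the block $B$ is a source or a sink, according to the chosen sign, and the other blocks are semistable.

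For $B$ off the cycle we use induction on its distance from the cycle, for both statements at once. Let $B_0$ be the preceding block on the path. Changing the weight of the root end of $B$ by $\pm1$ makes $B$ a source or a sink, as required. It forces a change by $1$ or $-1$ at the near end of the same link, which lies in $B_0$. By induction, we can first make $B_0$ a sink if that change is $1$, and a source if it is $-1$. Then $B_0$ ends up semistable by Lemma \ref{l:step}(3).

Levels on the cycle are at least $\frac12$ and change by $\frac12$. Levels on the path are at least $1$ and change by $1$. So all levels remain nonnegative.
\end{proof}

\section{Merging two odd vectors}

Let $\beta,\beta'$ be odd minimal vectors, and fix a normal solution for each.

\subsection{The pairing}

A \emph{tie} is a pair of links, one from each solution, which lie over the same edge and have the same level. Let $T$ be the number of ties. Let $z_h$ and $z'_h$ be the numbers of ends of level zero on $h$ in the two solutions.

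\begin{lemma}\label{l:pair}
We have
\[
(\beta,\beta')=2T+\sum_hz_hz'_{\bar h}-\sum_{B,B'}\big(\chi(B,B')+\chi(B',B)\big).
\]
Here $B$ is a block of the first solution, and $B'$ is a block of the second at the same vertex.
\end{lemma}

\begin{proof}
The number $\chi(B,B')+\chi(B',B)$ equals $2\dim B\dim B'$ minus the number of pairs of ends on a common half-edge with different levels. A tie gives a pair of ends of equal level on each of two half-edges. So the last sum in the lemma equals
\[
2\sum_v\beta_v\beta'_v-\sum_h\big(\beta_{v(h)}\beta'_{v(h)}-z_hz'_h\big)+2T .
\]
By \eqref{e:form}, it remains to show that
\[
\sum_h\Big(\beta_{v(h)}\big(\beta'_{v(\bar h)}-\beta'_{v(h)}\big)+z_hz'_h\Big)=\sum_hz_hz'_{\bar h}.
\]
Write $\beta_{v(h)}=z_h+r_h$, where $r_h=r_{\bar h}$ is the number of links over the edge. The same relation for $\beta'$ gives $\beta'_{v(\bar h)}-\beta'_{v(h)}=z'_{\bar h}-z'_h$. The terms $r_h(z'_{\bar h}-z'_h)$ for $h$ and $\bar h$ cancel, and the identity follows.
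\end{proof}

\subsection{Integral solutions for the sum}

\begin{proposition}\label{p:merge}
If $\beta=\beta'$ or $(\beta,\beta')>0$, then $\beta+\beta'$ has an integral solution.
\end{proposition}

\begin{proof}
Call an end of a normal solution \emph{free} if it has level zero, or belongs to a link on the cycle, or is a near end.

Let $p$ be a free end on $h$, of level $c$, in the block $B$. Use Lemma \ref{l:round} to make $B$ a sink if $\ep(h)=1$, and a source if $\ep(h)=-1$. This lowers the level of $p$ by $\frac12$ if its link is on the cycle, and leaves it unchanged otherwise. Then increase the level of $p$ alone by $1$. By Lemma \ref{l:step}(3), all blocks are now semistable and integral. The end $p$ has level $\lfloor c\rfloor+1$. The other end of its link, if there is one, has level $\lfloor c\rfloor$. All other links are matched. We call this operation \emph{lifting} $p$.

\medskip
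\emph{Case 1. For some $h$, the first solution has a free end $p$ on $h$, and the second has a free end $p'$ on $\bar h$, of the same level $c$.}

Lift both ends and take the direct sum. The end $p$ matches $p'$ at level $\lfloor c\rfloor+1$. If $c>0$, their former partners lie on $\bar h$ and $h$ respectively, and both have level $\lfloor c\rfloor$. So we obtain an integral solution.

If $\beta=\beta'$, we use the same normal solution twice. The two ends of a link on the cycle then put us in this case.

\medskip
\emph{Case 2. There is no such pair of ends, and $(\beta,\beta')>0$.}

Then $\sum_hz_hz'_{\bar h}=0$. A link on a cycle can be tied only to a link on the other cycle, because the remaining levels are integers. Such a tie would put us in Case 1. So every tie consists of two links off the cycles. Their near ends lie on the same half-edge, again because we are not in Case 1. Hence their far ends lie on the same half-edge too.

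For blocks $B,B'$ of the two solutions at the same vertex, put $\kappa(B,B')=1$ if both have root ends and these lie on the same half-edge at the same level. Put $\kappa(B,B')=0$ otherwise. We have shown that $T=\sum\kappa(B,B')$. Lemma \ref{l:pair} becomes
\[
0<(\beta,\beta')=\sum_{B,B'}\big(2\kappa(B,B')-\chi(B,B')-\chi(B',B)\big).
\]
After exchanging the two solutions if necessary, we find $B,B'$ with $\chi(B,B')<\kappa(B,B')$.

Use Lemma \ref{l:round} to turn $B$ into a source $B_+$ and $B'$ into a sink $B'_-$. Weights only increase in $B$ and only decrease in $B'$. So each pair of ends with $w(p)>w(p')$ keeps this property. If $\kappa(B,B')=1$, the two root ends form an additional such pair. Therefore
\[
\chi(B_+,B'_-)\le\chi(B,B')-\kappa(B,B')<0 .
\]
By Lemma \ref{l:glue}, we can replace $B_+\oplus B'_-$ by a semistable object with the same weights. Together with the other blocks, it forms an integral solution.
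\end{proof}

\section{Invariant roots of the unfolding}\label{s:roots}

\subsection{Odd minimal vectors are imaginary roots}

We use the following facts about the acyclic quiver $Q$.
\begin{enumerate}
\item[(Q1)] \cite{Ki,DW3} The $\wt\theta$-semistable representations form an abelian category whose simple objects are the stable ones. A stable representation $M$ has $\wt\theta\cdot\underline{\dim}\,M=0$ and $\mathrm{End}(M)=\C$. In a given dimension, the multiset of dimension vectors of the Jordan--H\"older factors is constant on a dense open set of semistable representations.
\item[(Q2)] \cite{Kac} The dimension vectors of indecomposable representations are the positive roots. They have connected support and Tits form at most $1$. Those with Tits form at most $0$ are the positive imaginary roots, and the Weyl group permutes them.
\item[(Q3)] \cite[Theorem 3.8]{Sch} If $\mathrm{End}(M)=\C$ and the Tits form vanishes at $\underline{\dim}\,M$, then this vector is indivisible.
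\end{enumerate}

Let $\mathcal R$ be the set of $x\in\N^I$ such that $\wt x$ is a positive imaginary root of $Q$. For $x\in\mathcal R$ we have $(x,x)\ge0$. By (Q2) and Section \ref{s:unfold}, the support of $x$ is connected and contains an odd cycle.

\begin{lemma}\label{l:imag}
Every odd minimal vector $\beta$ lies in $\mathcal R$. If $(\beta,\beta)=0$, then $\beta$ is indivisible.
\end{lemma}

\begin{proof}
For a representation $M$ of $Q$, define $M^\sigma$ by
\[
M^\sigma_{(v,s)}=M_{(v,-s)}^*,\qquad M^\sigma(a_h)=M(a_{\bar h})^* .
\]
This duality preserves semistability and stability, since $\sigma\wt\theta=-\wt\theta$. It induces an automorphism of the space of representations of dimension $\wt\beta$. By \eqref{e:king} and (Q1), the multiset of dimension vectors of the Jordan--H\"older factors of a general such representation is therefore $\sigma$-invariant.

Let $x$ belong to this multiset. Put $y=x$ if $\sigma x=x$, and $y=x+\sigma x$ otherwise. Both $y$ and $\wt\beta-y$ are $\sigma$-invariant dimension vectors of semistable representations. By \eqref{e:king}, that is, by summation, they are the lifts of feasible vectors. Minimality gives $y=\wt\beta$.

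If $\wt\beta=x+\sigma x$, then
\[
\theta\cdot\beta=\sum_v\theta_v\big(x_{(v,1)}+x_{(v,-1)}\big)\equiv\wt\theta\cdot x=0\pmod 2,
\]
which is false. So $\wt\beta=x$ is the dimension vector of a stable representation, and hence a root. Its Tits form $-(\beta,\beta)$ is even and at most $1$, so the root is imaginary. The last assertion follows from (Q3).
\end{proof}

\subsection{Orthogonal families}

Let $1_v\in\Z^I$ be the basis vector at $v$. If $v$ carries no loop, put $s_v(x)=x+(x,1_v)1_v$. This map preserves the form \eqref{e:form}. It lifts to the product of the commuting simple reflections of $Q$ at $(v,1)$ and $(v,-1)$, so it preserves $\mathcal R$.

Call $x\in\mathcal R$ \emph{reduced} if $(x,1_v)\ge0$ for all $v$. If $(x,1_v)<0$, then $v$ lies in $\supp x$ and carries no loop, and $s_v$ decreases the sum of the coordinates of $x$.

\begin{lemma}\label{l:sep}
Let $x,y\in\mathcal R$ be non-proportional, with $x$ reduced and $(x,y)\le0$. Then $\supp x$ and $\supp y$ are separated.
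\end{lemma}

\begin{proof}
Since $(x,y)=\sum_vy_v(x,1_v)$, we have $(x,1_v)=0$ for all $v\in\supp y$. A vertex outside $\supp x$ but adjacent to it has $(x,1_v)>0$, so it is not in $\supp y$. As $\supp y$ is connected, it is either separated from $\supp x$ or contained in it.

In the second case, expansion gives the identity
\[
(y,y)=\sum_{v}\frac{y_v^2}{x_v}\,(x,1_v)-\sum_{\text{edges }uv}x_ux_v\Big(\frac{y_u}{x_u}-\frac{y_v}{x_v}\Big)^2,
\]
with both sums taken inside $\supp x$. The first sum vanishes, and $(y,y)\ge0$. So $y_v/x_v$ is constant on the connected set $\supp x$, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{p:roots}
Let $\beta_1,\dots,\beta_k$ be distinct odd minimal vectors with $(\beta_i,\beta_j)\le0$ for $i\ne j$. Then $k\le\nu(\Gamma)$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:imag}, the $\beta_i$ lie in $\mathcal R$. No two are proportional. Indeed, two proportional ones would have $(\beta_i,\beta_i)=(\beta_j,\beta_j)=0$, so they would be indivisible and hence equal. Applying a reflection $s_v$ to the whole family preserves membership in $\mathcal R$, non-proportionality, and all pairings.

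Suppose that $\beta_1,\dots,\beta_{j-1}$ are reduced and $\beta_j$ is not. Choose $v$ with $(\beta_j,1_v)<0$. Then $v\in\supp\beta_j$, so by Lemma \ref{l:sep} it is separated from $\supp\beta_i$ for all $i<j$. Thus $s_v$ fixes $\beta_1,\dots,\beta_{j-1}$ and decreases the sum of the coordinates of $\beta_j$.

After finitely many such steps, all the vectors are reduced. By Lemma \ref{l:sep} their supports are then pairwise separated, and each support contains an odd cycle.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{t:box}}\label{s:pf1}

Suppose that $m(N\lambda)\ne0$. Form $\Gamma^+$, $\alpha^+$ and $\theta$ as in Section \ref{s:arms}. By \eqref{e:arms}, the vector $\alpha^+$ is feasible. Write it as a sum of minimal vectors.

Each even summand has an integral solution by Proposition \ref{p:normal}. As long as two of the remaining odd summands are equal or have positive pairing, set them aside; their sum has an integral solution by Proposition \ref{p:merge}. Let $\beta_1,\dots,\beta_k$ be the summands that are left. Proposition \ref{p:roots} gives
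\[
k\le\nu(\Gamma^+)=\nu(\Gamma).
\]

In a normal solution for $\beta_i$, choose a block $B_i$ incident to a twisted link. It lies at a vertex $v_i$ of $\Gamma$, since the attached paths have no twisted edges. Use Lemma \ref{l:round} to make $B_i$ a source. Now take the direct sum of all the objects constructed so far. It has dimension vector $\alpha^+$, and its levels are matched nonnegative integers. They define a $\sigma$-fixed family of partitions $\delta$.

For each $i$, give the space at $v_i$ one additional filtration. It has weight $-1$ on one basis vector of $B_i$, and weight $0$ on all other basis vectors of all summands. By Lemma \ref{l:step}(3) and (F3), the space at every vertex is now semistable. The additional weights $(0,\dots,0,-1)$ are the highest weight of $V_{v_i}^*$. So Theorem \ref{t:KT} shows that, for every vertex $v$ of $\Gamma^+$, the module $\det^{\theta_v}$ occurs in
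\[
\bigotimes_{v(h)=v}S_{\delta^h}(V_h)\ \otimes\bigotimes_{i:\,v_i=v}V_v^* .
\]
Put $X=V_{v_1}\otimes\cdots\otimes V_{v_k}$. By the Cauchy formula, the left side of \eqref{e:arms} is nonzero. Hence some irreducible constituent $V_{\lambda'}$ of $V_\lambda\otimes X$ occurs in $R(\Gamma,\alpha)$. By Pieri's rule, $\lambda'$ is obtained from $\lambda$ by adding $k$ boxes.

It remains to show that the bound is attained. This is the case $k=\nu(\Gamma)$ of the following lemma, which is the usual example for edge rings \cite{OH,SVV}.

\begin{lemma}\label{l:ex}
Let $C_1,\dots,C_k$ be pairwise separated odd cycles of $\Gamma$. There are $\alpha$ and $\lambda$ with $|\lambda|\equiv k\pmod2$ and $m(2\lambda)\ne0$, such that every $\lambda'$ with $m(\lambda')\ne0$ differs from $\lambda$ in at least $k$ entries.
\end{lemma}

\begin{proof}
Put $\alpha_v=1$ on the cycles and $\alpha_v=0$ elsewhere. For $v\in C_i$, let $h,h'$ be the two half-edges of $C_i$ at $v$, and put $\lambda^v=\frac12(\ep(h)+\ep(h'))\in\Z$. The product of the coordinates of all the edges of the cycles has weight $2\lambda$, so $m(2\lambda)\ne0$.

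A twisted edge of $C_i$ contributes $\pm1$ to $\sum_{v\in C_i}\lambda^v$, and any other edge contributes $0$. So this sum is odd. On the other hand, the cycles are separated, so the element of $\GL(\alpha)$ equal to $-1$ on $C_i$ and to $1$ elsewhere acts trivially on $R(\Gamma,\alpha)$. Thus any $\lambda'$ with $m(\lambda')\ne0$ has even sum over each $C_i$.
\end{proof}

This completes the proof of Theorem \ref{t:box}.

\subsection{Proof of Theorem \ref{t:sat}}\label{s:pf2}

Suppose that $\nu(\Gamma)\le1$, that $|\lambda|$ is even, and that $m(N\lambda)\ne0$. By Theorem \ref{t:box}, we have $m(\lambda')\ne0$ for some $\lambda'$ obtained from $\lambda$ by adding at most one box. Both $|\lambda|$ and $|\lambda'|$ are even, so $\lambda'=\lambda$.

If $\nu(\Gamma)\ge2$, then Lemma \ref{l:ex} with $k=2$ gives a weight with $|\lambda|$ even, $m(2\lambda)\ne0$ and $m(\lambda)=0$. This completes the proof of Theorem \ref{t:sat}.

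\end{document}
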